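\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, array}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\act}{\operatorname{act}}

\title[A $cd$-index for Tree Diagrams]{Springer Numbers and a $cd$-index for Spheres with a Tree Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Springer number of a finite Coxeter group is the largest flag $h$-number of its Coxeter complex. In types $A$ and $B$ it is also the sum of the coefficients of a $cd$-index, an invariant defined for posets. We extend this theory to balanced homology spheres whose Buekenhout diagram is a forest. We prove that their flag $h$-numbers increase strictly with the edge cut of the color set, which generalizes Springer's theorem. For forests of maximum degree at most three, which include all Dynkin diagrams, we define a $cd$-index and prove that it is nonnegative for every homology sphere over $\FF_2$ with that diagram. We also show that no further linear inequality holds. This carries the theorems of Karu and Stanley from posets to branched diagrams.
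\end{abstract}

\maketitle

\section{Introduction}

The Euler number $E_n$ plays two roles in the enumeration of permutations by descent set. It is the size of the largest descent class of $\mathfrak{S}_n$, as shown by Niven \cite{Niven} and de Bruijn \cite{dB}. It is also the sum of the coefficients of the $cd$-index of the Boolean lattice, and these coefficients count Andr\'e permutations \cite{Purtill}.

Springer \cite{Springer} extended the first statement to all finite Coxeter groups $W$. The largest descent classes correspond to the proper $2$-colorings of the Coxeter graph, and their common size is the \emph{Springer number} $K(W)$. Arnold \cite{Arnold} studied these numbers by means of snakes. In type $B$ the second statement also survives, with the cubical lattice and signed Andr\'e or Simsun permutations \cite{ER,Purtill}. Eu and Fu \cite{EF} recently refined Arnold's triangles for $K(B_n)$ and $K(D_n)$ using such signed permutations.

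In another direction, both statements extend from the Boolean lattice to Gorenstein* posets. The linear relations among their flag numbers were found by Bayer and Billera \cite{BB} and are encoded by Fine's $cd$-index \cite{BK}. The linear inequalities are given by the following result.

\begin{thm} \label{thm:Karu} {\rm (Karu \cite{Karu}, Stanley \cite{Stanley-cd}).}
The $cd$-index of a Gorenstein* poset has nonnegative coefficients. These inequalities imply every linear inequality that holds for the $cd$-indices of all Gorenstein* posets of a given rank. In particular, the flag $h$-vector is largest at the alternating sets of ranks.
\end{thm}

Neither Springer's theorem nor Theorem \ref{thm:Karu} contains the other, because posets correspond to diagrams without branching. The later developments of the $cd$-index that we know of (see \cite{Bayer,JSV,MY}) also retain a linear order on the ranks. The aim of this paper is a common generalization.

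Let $\Delta$ be a balanced homology sphere with color set $I$, that is, each facet has one vertex of each color. The link of a face missing exactly the colors $i$ and $j$ is an even cycle. Following Buekenhout \cite{Bue}, the \emph{diagram} $\Gamma(\Delta)$ is the graph on $I$ in which $i$ and $j$ are adjacent if one of these cycles has length greater than four. For $S\subseteq I$, the \emph{cut} $\partial S$ is the set of edges with exactly one end in $S$. Our first result extends Springer's theorem.

\begin{thm} \label{thm:cut}
Let $\Delta$ be a balanced homology sphere over any field, and suppose that $\Gamma(\Delta)$ is a forest. If $\partial S\subseteq\partial T$ then $h_S(\Delta)\le h_T(\Delta)$, with equality if and only if $\partial S=\partial T$. Hence $h_S(\Delta)$ is largest exactly when $(S,I\setminus S)$ is a proper $2$-coloring of $\Gamma(\Delta)$.
\end{thm}

Our main result, Theorem \ref{thm:main}, is an analogue of Theorem \ref{thm:Karu} for every forest of maximum degree at most three. The $cd$-monomials are replaced by the subgraphs with no vertex of degree two. For homology spheres over $\FF_2$ with such a diagram, the theorem determines all linear equations and all linear inequalities satisfied by the flag $h$-vector.

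The proof of nonnegativity rests on two earlier ideas. One is Karu's method of realizing numerical operations on Cohen--Macaulay sheaves through a generic map between a sheaf and its dual \cite{Karu}, developed further in \cite{EK,MY}. The other is anisotropy in characteristic two, introduced by Papadakis and Petrotou \cite{PP} and applied to balanced complexes by Oba \cite{Oba}. The new point is a reduction that preserves anisotropy together with a local product structure. This allows the reduction to pass through a branch vertex.

\section{Preliminaries and Main results}

\subsection{Balanced spheres and their diagrams}
A \emph{homology sphere} over a field $\kk$ is a finite pure simplicial complex in which the link of each face, including the empty face, has the $\kk$-homology of a sphere of the same dimension as that link. Let $\Delta$ be a balanced homology sphere with color set $I$. The \emph{type} of a face is the set of its colors. For $S\subseteq I$, let $\Delta_S$ consist of the faces whose type is contained in $S$, let $f_S$ be the number of faces of type $S$, and let
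\[
h_S(\Delta):=\sum_{R\subseteq S}(-1)^{|S\setminus R|}f_R .
\]
Flag $h$-numbers are multiplicative under joins. Let $Z_S(\Delta)$ be the space of $\kk$-valued functions $z$ on the faces of type $S$ such that $\sum_{\tau\supset\rho}z(\tau)=0$ for each face $\rho$ whose type is $S$ minus one color. We use two standard facts \cite{Stanley-bal,Stanley-book}.

\begin{enumerate}
\item[(F1)] The reduced homology of $\Delta_S$ is concentrated in dimension $|S|-1$. There it equals $Z_S(\Delta)$ and has dimension $h_S(\Delta)$. The space $Z_I(\Delta)$ is spanned by a nowhere zero function $\varepsilon$.
\item[(F2)] We have $h_S=h_{I\setminus S}$. The space $Z_S(\Delta)$ is spanned by the functions $\sigma\mapsto\varepsilon(\sigma\cup\tau)$, where $\tau$ has type $I\setminus S$ and $\varepsilon$ is zero on nonfaces.
\end{enumerate}
Fact (F2) is Poincar\'e duality for the face ring modulo the sums of the variables of each color. Indeed, the component of multidegree $S$ is dual to $Z_S(\Delta)$, and the monomials of $\sigma$ and $\tau$ pair to $\varepsilon(\sigma\cup\tau)$. Since a cycle of a link is a cycle of $\Delta$, fact (F1) gives
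\begin{equation} \label{eqn:link}
h_S(\lk\rho)\le h_S(\Delta)\qquad\mbox{if $\rho$ has no color in $S$.}
\end{equation}

For a graph $\Gamma$ on $I$, we call $\Delta$ a \emph{$\Gamma$-sphere} if $\Gamma(\Delta)\subseteq\Gamma$. A link with color set $J$ is then a $\Gamma[J]$-sphere, where $\Gamma[J]$ is the induced subgraph. Let $r_i$ be the involution on facets that changes only the vertex of color $i$. Two colors $i,j$ are nonadjacent in $\Gamma(\Delta)$ if and only if $r_ir_j=r_jr_i$. The next lemma is a case of the direct sum theorem of diagram geometry \cite{Bue}.

\begin{lem} \label{lem:join}
If $I=J_1\sqcup J_2$ and no edge of $\Gamma(\Delta)$ joins $J_1$ to $J_2$, then $\Delta=\Delta_{J_1}*\Delta_{J_2}$. Each factor is the link of any facet of the other.
\end{lem}

\begin{proof}
The group generated by the $r_i$ is transitive on facets. Hence any two facets satisfy $C'=g_1g_2C$, where $g_k$ is a product of involutions $r_i$ with $i\in J_k$. The facet $g_2C$ agrees with $C$ on $J_1$ and with $C'$ on $J_2$.
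\end{proof}

\begin{exa}
(i) The order complex of the proper part of a Gorenstein* poset, colored by rank, is a $\Gamma$-sphere with $\Gamma$ a path.

(ii) The diagram of the Coxeter complex of $W$ is the Coxeter graph, and $h_S$ counts the elements of $W$ with descent set $S$ (see \cite{Bjorner}).

(iii) Take a cubical sphere of dimension $n-1\ge3$ and subdivide it barycentrically, leaving its edges undivided. Its graph is bipartite. Give the two classes of vertices the colors $0$ and $0'$, and color the barycenters by dimension. The result is a $\Gamma$-sphere with $\Gamma$ of type $D_n$.
\end{exa}

\subsection{Odd subgraphs and the $cd$-index}
A forest is \emph{subcubic} if all of its degrees are at most three. Let $\Gamma$ be a subcubic forest on $I$. A set $F$ of edges is \emph{odd} if each vertex has degree $0$, $1$ or $3$ in $F$. Let $\OO(\Gamma)$ be the family of odd sets, and let $V(F)$ be the set of vertices covered by $F$.

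\begin{defi} \label{def:phi}
In a \emph{marking} of $F\in\OO(\Gamma)$, each vertex of degree three in $F$ marks at most one of its three edges, and the other vertices mark nothing. For $S\subseteq I$, let $\varphi_F(S)$ be the number of markings in which every edge of $F\cap\partial S$ receives zero or two marks and every edge of $F\setminus\partial S$ receives exactly one mark.
\end{defi}

\begin{exa}
If $F$ is a matching, then $\varphi_F(S)$ is $1$ when $F\subseteq\partial S$ and $0$ otherwise. When $\Gamma$ is a path, the odd sets are the matchings, and $\varphi_F$ is the flag $h$-vector of the $cd$-monomial with a letter $d$ on each edge of $F$. If $F$ is a claw, then $\varphi_F(S)$ is $1$ when at least two of its edges lie in $\partial S$, and $0$ otherwise.
\end{exa}

\begin{thm} \label{thm:main}
Let $\Gamma$ be a subcubic forest on $I$.
\begin{enumerate}
\item[(i)] For every $\Gamma$-sphere $\Delta$ over $\FF_2$ there is a unique expansion
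\[
h_S(\Delta)=\sum_{F\in\OO(\Gamma)}c_F(\Delta)\,\varphi_F(S)\qquad(S\subseteq I).
\]
All coefficients $c_F(\Delta)$ are nonnegative integers, and $c_\emptyset(\Delta)=1$.
\item[(ii)] The closed convex hull of the vectors $(c_F(\Delta))_{F\neq\emptyset}$ is the whole nonnegative orthant, even if $\Delta$ is required to be the boundary of a simplicial polytope.
\end{enumerate}
\end{thm}

We call $(c_F(\Delta))_{F\in\OO(\Gamma)}$ the \emph{$cd$-index} of the $\Gamma$-sphere $\Delta$. Let $\mu(F)$ be the number of matchings, including the empty one, in the subgraph of $F$ induced by its vertices of degree three. If every edge lies in $\partial S$ then $\varphi_F(S)=\mu(F)$. Thus Theorems \ref{thm:cut} and \ref{thm:main} give the following formula.

\begin{cor}
In the setting of Theorem \ref{thm:main}, we have
\[
\max_{S\subseteq I}h_S(\Delta)=\sum_{F\in\OO(\Gamma)}\mu(F)\,c_F(\Delta).
\]
If $\Gamma$ is a Dynkin diagram, this maximum is the sum of the coefficients of the $cd$-index.
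\end{cor}

\begin{exa}
For the Coxeter complex of type $D_4$, each single edge has coefficient $6$ and the claw has coefficient $4$, so that $K(D_4)=1+18+4=23$. Table \ref{tab:D5} shows the case $D_5$. For an arbitrary sphere with diagram $D_4$, the claw coefficient equals $\frac14\sum_S(-1)^{|S|}h_S$. Its nonnegativity has the form of the Charney--Davis inequality, which Davis and Okun \cite{DO} proved for flag $3$-spheres.
\end{exa}

\begin{table}[ht]
\caption{The $cd$-index of the Coxeter complex of type $D_5$, with edges $12,23,34,35$. The coefficients add up to $K(D_5)=151$.}
\label{tab:D5}
\begin{tabular}{c|cccccccc} \hline
$F$ & $\emptyset$ & $12$ & $23$ & $34$ & $35$ & $12,34$ & $12,35$ & $23,34,35$\\ \hline
$c_F$ & 1 & 8 & 30 & 14 & 14 & 32 & 32 & 20\\ \hline
\end{tabular}
\end{table}

\section{Proof of Theorem \ref{thm:cut}}

We first prove an inequality that holds for an arbitrary diagram.

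\begin{pro} \label{pro:flip}
Let $\Delta$ be a balanced homology sphere with color set $I=A\sqcup B$. Suppose that $S\subseteq I$ contains both ends of every edge of $\Gamma(\Delta)$ between $A$ and $B$. Then $h_S(\Delta)\le h_{S\triangle B}(\Delta)$, with equality if and only if there is no such edge.
\end{pro}

\begin{proof}
Put $A_1=A\cap S$, $A_0=A\setminus S$, $B_1=B\cap S$, $B_0=B\setminus S$ and $T=S\triangle B=A_1\cup B_0$. We write $\sigma,\alpha,\beta,\gamma$ for faces of types $A_1,A_0,B_1,B_0$, respectively.

By Lemma \ref{lem:join}, the complex $(\lk\beta)_{B_0}$ is a homology sphere and a join factor of $\lk\beta$. Let $\varepsilon_\beta$ be a fundamental cycle of it, extended by zero. Adjoin an indeterminate $t_\beta$ to the field for each $\beta$. For $z\in Z_S(\Delta)$, define
\[
(\Phi z)(\sigma\cup\gamma):=\sum_\beta t_\beta\, z(\sigma\cup\beta)\,\varepsilon_\beta(\gamma).
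\]
The summand for $\beta$ is a join of two cycles of $\lk\beta$. Hence $\Phi z\in Z_T(\Delta)$.

Fix $\sigma$. We claim that
\begin{equation} \label{eqn:fiber}
(\Phi z)(\sigma\cup\gamma)=0\mbox{ for all }\gamma\quad\Longrightarrow\quad z(\sigma\cup\beta)=0\mbox{ for all }\beta.
\end{equation}
The complex $\Sigma=(\lk\sigma)_B$ is a homology sphere and a join factor of $\lk\sigma$. Let $\varepsilon$ be its fundamental cycle. For $\beta\in\Sigma$ we have $\varepsilon_\beta(\gamma)=\eta_\beta\,\varepsilon(\beta\cup\gamma)$ with a nonzero constant $\eta_\beta$. The function $y(\beta)=z(\sigma\cup\beta)$ lies in $Z_{B_1}(\Sigma)$. By (F2), the hypothesis of (\ref{eqn:fiber}) says that $y$ is in the radical of the form $\sum_\beta t_\beta\eta_\beta\, y(\beta)y'(\beta)$ on $Z_{B_1}(\Sigma)$. By the Cauchy--Binet formula, the determinant of this form is a nonzero polynomial in the $t_\beta$. This proves (\ref{eqn:fiber}). So $\Phi$ is injective and $\delta(\Delta):=h_T(\Delta)-h_S(\Delta)\ge0$.

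If no edge joins $A$ to $B$, then $\delta(\Delta)=0$ by Lemma \ref{lem:join} and (F2). Otherwise, choose $i\in A_1$, $j\in B_1$ and a face $\rho$ of type $I\setminus\{i,j\}$ whose link has length at least six. Write $\rho_J$ for the part of $\rho$ with colors in $J$, and let $\alpha=\rho_{A_0}$. For a link, define $\delta$ by intersecting $A$, $B$ and $S$ with its color set.

A face $\sigma\cup\beta$ or $\sigma\cup\gamma$ lies in $\lk\alpha$ exactly when $\sigma$ does. By (\ref{eqn:fiber}), the cycle $\Phi z$ is therefore supported on $\lk\alpha$ exactly when $z$ is. Comparing cokernels gives $\delta(\Delta)\ge\delta(\lk\alpha)$. Since $h_{S\triangle B}=h_{S\triangle A}$, we may repeat this argument with $A$ and $B$ exchanged. For $L=\lk\rho_{A_0\cup B_0}$ we obtain $\delta(\Delta)\ge\delta(L)=h_{B_1}(L)-1$. Finally, (\ref{eqn:link}) and (F2) give
\[
h_{B_1}(L)\ge h_{B_1}(\lk_L\rho_{A_1})=h_{\{i\}}(\lk_L\rho_{A_1})\ge h_{\{i\}}(\lk\rho)\ge2. \qedhere
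\]
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:cut}.}
Let $e\in\partial T\setminus\partial S$. Replacing $S$ by its complement if necessary, we may assume that $S$ contains both ends of $e$. Let $B$ be one of the two components of $\Gamma(\Delta)-e$ that meet $e$. Then $\partial(S\triangle B)=\partial S\cup\{e\}$, and $h_S<h_{S\triangle B}$ by Proposition \ref{pro:flip}. This reduces the theorem to the case $\partial S=\partial T$. In that case $S\triangle T$ is a union of components, so $h_S=h_T$ by the same proposition. \qed

\section{The functions $\varphi_F$}

In this section we show that the $\varphi_F$ form a basis of the span of the flag $h$-vectors, and we express the coefficients as iterated differences.

\subsection{A difference operator}
Let $G$ be a subcubic forest on a set $J$, and let $ij$ be an edge. Let $B$ be the vertex set of the component of $G-ij$ containing $j$. Form $G'$ from $G$ by deleting $B\cup\{i\}$ and, if $i$ has two further neighbors $p$ and $q$, adding the edge $pq$. Then $G'$ is again a subcubic forest. For a function $h$ on the subsets of $J$, define
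\[
(\nabla_{ij}h)(S):=h(S\cup B)-h(S)\qquad\big(S\subseteq J\setminus(B\cup\{i\})\big).
\]
Suppose that $F\in\OO(G)$ contains $ij$ and has no edge inside $B$. Put $F'=F\setminus\{ij\}$ if $i$ has degree one in $F$, and $F'=(F\setminus\{ij,ip,iq\})\cup\{pq\}$ if it has degree three. The map $F\mapsto F'$ is a bijection from the family of these sets $F$ onto $\OO(G')$.

\begin{lem} \label{lem:nabla}
If $F\in\OO(G)$ contains $ij$ and has no edge inside $B$, then $\nabla_{ij}\varphi_F=\varphi_{F'}$. For all other $F\in\OO(G)$ we have $\nabla_{ij}\varphi_F=0$.
\end{lem}

\begin{proof}
Suppose that $F$ has an edge inside $B$. Take such an edge $xy$ with $y$ as far from $j$ as possible. Either $xy$ is a component of $F$, or $x$ is joined in $F$ to two leaves of $F$ that lie in $B$. These edges belong to neither $\partial S$ nor $\partial(S\cup B)$, and they cannot all be marked. Hence $\varphi_F(S)=\varphi_F(S\cup B)=0$.

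Now suppose that $F$ has no edge inside $B$. The cuts of $S$ and $S\cup B$ differ only in the edge $ij$, which belongs to the latter. The assertion follows at once if $ij\notin F$ or if $ij$ is a component of $F$.

In the remaining case $F$ contains $ij$, $ip$ and $iq$. In a marking counted by $\varphi_F(S)$ the vertex $i$ marks $ij$. Erasing this mark gives a bijection with the markings counted by $\varphi_F(S\cup B)$ in which $i$ marks nothing. Thus $(\nabla_{ij}\varphi_F)(S)$ counts the markings for $S\cup B$ in which $i$ marks exactly one of $ip$ and $iq$. For $s\in\{p,q\}$, let $m_s,a_s,x_s\in\{0,1\}$ record whether $s$ marks $is$, whether $i$ marks $is$, and whether $is\in\partial S$. The rule $a_s+m_s\equiv1+x_s\pmod 2$ determines $a_s$. Moreover, $a_p+a_q=1$ if and only if $m_p+m_q\equiv1+x_p+x_q$. This is the rule for the edge $pq$ of $F'$.
\end{proof}

\begin{cor} \label{cor:extract}
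For each $F\in\OO(G)$ there is a composite $\nabla^F$ of difference operators such that $(\nabla^Fh)(\emptyset)=c_F$ whenever $h=\sum_{E\in\OO(G)}c_E\varphi_E$. In particular, the $\varphi_F$ are linearly independent.
\end{cor}

\begin{proof}
A nonempty odd set $E$ has more edges than vertices of degree three, so $\varphi_E(\emptyset)=0$. Hence we may take $\nabla^\emptyset$ to be the identity. If $F\ne\emptyset$, choose an ordered edge $ij\in F$ for which $B$ is minimal. Then $F$ has no edge inside $B$. By Lemma \ref{lem:nabla} and induction, $\nabla^F=\nabla^{F'}\nabla_{ij}$ has the required property.
\end{proof}

\subsection{Extremal polytopes}

\begin{pro} \label{pro:extremal}
Let $F\in\OO(\Gamma)$ and $|V(F)|=2r$. There are $\Gamma$-spheres $\Delta_m$, each the boundary of a simplicial polytope, such that $m^{-r}h_S(\Delta_m)\to\varphi_F(S)$ for all $S$ as $m\to\infty$.
\end{pro}

\begin{proof}
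We construct such spheres with diagram contained in $F$, by induction on the number of vertices of degree three in $F$. A $2m$-gon has $h_S=m-1$ if $|S|=1$ and $h_S=1$ otherwise. So if $F$ is a matching, we take the join of a $2m$-gon for each edge of $F$ and a $0$-sphere for each remaining color.

Otherwise, some vertex $z$ of degree three is adjacent to a leaf $\ell$ of $F$. Let $p'$ and $q'$ be its other neighbors. Form $F^\circ$ by deleting $z$ and $\ell$ and adding two new vertices $p,q$ with the edges $pp'$ and $qq'$. Let $\Delta_m^\circ$ be the spheres for $F^\circ$. Stellarly subdivide all edges of $\Delta^\circ_m$ of type $\{p,q\}$. Give the new vertices the color $z$, and replace both colors $p$ and $q$ by $\ell$. The result $\Delta_m$ is balanced and polytopal.

The facets of $\Delta_m$ are the pairs $(C,s)$, where $C$ is a facet of $\Delta_m^\circ$ and $s\in\{p,q\}$ is the color of the retained end of its subdivided edge. The involution $r_\ell$ changes $s$, and
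\[
r_z(C,p)=(r_qC,p),\qquad r_z(C,q)=(r_pC,q),\qquad r_x(C,s)=(r_xC,s)\quad(x\ne z,\ell).
\]
Hence $r_\ell$ commutes with every such $r_x$, and $r_z$ commutes with $r_x$ for $x\neq p',q'$. It follows that $\Gamma(\Delta_m)\subseteq F$.

For $S\subseteq I\setminus\{z,\ell\}$, the flag numbers of the two complexes satisfy $f_S=f^\circ_S$ and $f_{S\cup\{\ell\}}=f^\circ_{S\cup\{p\}}+f^\circ_{S\cup\{q\}}$. Therefore
\[
h_S=h_S^\circ,\qquad h_{S\cup\{\ell\}}=h^\circ_S+h^\circ_{S\cup\{p\}}+h^\circ_{S\cup\{q\}}.
\]
The same two equations relate $\varphi_F$ to $\varphi_{F^\circ}$. In the first case $z$ must mark $z\ell$. In the second it marks nothing, $zp'$ or $zq'$. The sets containing $z$ are handled by complementation, which preserves both $h$ and $\varphi_F$.
\end{proof}

\subsection{The linear relations}

\begin{pro} \label{pro:span}
The flag $h$-vector of a $\Gamma$-sphere is a unique real linear combination of the $\varphi_F$ with $F\in\OO(\Gamma)$.
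\end{pro}

\begin{proof}
Let $V\subseteq I$. In the identity
\[
\sum_Sh_S\prod_{i\in S}z_i=\sum_Rf_R\prod_{i\in R}z_i\prod_{i\notin R}(1-z_i),
\]
put $z_i=-1$ for $i\in V$ and $z_i=1$ otherwise. This gives
\[
\sum_{S\subseteq I}(-1)^{|S\cap V|}h_S(\Delta)=\sum_{\rho\text{ of type }I\setminus V}\ \sum_{S\subseteq V}(-1)^{|S|}h_S(\lk\rho).
\]
If $\Gamma[V]$ has a component of odd order, each inner sum vanishes by Lemma \ref{lem:join} and (F2). Hence all flag $h$-vectors of $\Gamma$-spheres lie in the space $\mathcal H$ spanned by the characters $S\mapsto(-1)^{|S\cap V|}$ for which all components of $\Gamma[V]$ have even order.

The map $F\mapsto V(F)$ is a bijection from $\OO(\Gamma)$ onto the family of these sets $V$. Its inverse selects the edges of $\Gamma[V]$ that split their component into two parts of odd order. Thus $\dim\mathcal H=|\OO(\Gamma)|$. The $\varphi_F$ lie in $\mathcal H$ by Proposition \ref{pro:extremal}, and they are independent by Corollary \ref{cor:extract}.
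\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We shall realize the values of each iterated difference of the flag $h$-vector as dimensions of vector spaces. Fix a $\Gamma$-sphere $\Delta$ over $\FF_2$. A \emph{residue} is the link $\Sigma$ of a face of $\Delta$, and $\tp\Sigma$ denotes its color set. Links in residues are residues, and so are the join factors provided by Lemma \ref{lem:join}.

\subsection{Anisotropic systems}
Let $X\subseteq I$. We call the components of $\Gamma[X]$ \emph{blocks}, and the colors outside $X$ \emph{active}. A residue $\Sigma$ is \emph{admissible} if each block is either contained in $\tp\Sigma$ or disjoint from it. Put $\act\Sigma=(\tp\Sigma)\setminus X$.

\begin{defi}
An \emph{anisotropic system} on $X$ consists of a field $\kk$ of characteristic two, a set $U\subseteq X$, and a vector space $M(\Sigma)$ for each admissible residue $\Sigma$. The space $M(\Sigma)$ is a quotient of the space of $\kk$-valued functions on the faces of $\Sigma$ of type $U\cap\tp\Sigma$. When $\act\Sigma=\emptyset$, it carries a symmetric bilinear form $b$. The following conditions are required.
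\begin{enumerate}
\item[(M1)] For each face $\tau\in\Sigma$ with active colors, restriction of functions induces a map $M(\Sigma)\to M(\lk_\Sigma\tau)$, written $x\mapsto x|_\tau$.
\item[(M2)] If $\tp\Sigma=J_1\sqcup J_2$ and no edge of $\Gamma$ joins $J_1$ to $J_2$, then multiplication of functions induces an isomorphism $M(\Sigma_{J_1})\otimes M(\Sigma_{J_2})\to M(\Sigma)$. It respects the forms when $\act\Sigma=\emptyset$.
\item[(M3)] For $S\subseteq\act\Sigma$, the cochain complex
\[
\CC_S(\Sigma;M):\quad 0\to M(\Sigma)\to\bigoplus_{\tau\in\Sigma_S,\ |\tau|=1}M(\lk_\Sigma\tau)\to\cdots\to\bigoplus_{\tau\in\Sigma_S,\ |\tau|=|S|}M(\lk_\Sigma\tau)\to0,
\]
whose maps are sums of restrictions, has cohomology only in degree $|S|$. We denote this cohomology by $M^S(\Sigma)$, and by $M^{\rm top}(\Sigma)$ if $S=\act\Sigma$.
\item[(M4)] If $\Sigma$ has a single active color, then $\sum_wb(x|_w,y|_w)=0$ for all $x,y\in M(\Sigma)$, where $w$ runs over the vertices of that color.
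\item[(M5)] We have $\dim M^{\rm top}(\Sigma)=\dim M(\Sigma)$. If $y=(y_C)$, indexed by the faces $C$ of type $\act\Sigma$, represents a nonzero class of $M^{\rm top}(\Sigma)$, then $Q(y):=\sum_Cb(y_C,y_C)\ne0$.
\end{enumerate}
\end{defi}

In characteristic two the map $Q$ is additive. By (M4) it therefore depends only on the class of $y$. Taking $\act\Sigma=\emptyset$ in (M5) shows that each form $b$ is anisotropic, and hence nondegenerate.

\begin{exa} \label{exa:initial}
For $X=\emptyset$, take $M(\Sigma)=\FF_2$ and $b(x,y)=xy$. Condition (M3) is (F1). Condition (M4) holds because a $0$-sphere has two vertices. The map $y\mapsto\sum_Cy_C$ identifies $M^{\rm top}(\Sigma)$ with $\FF_2$, and $Q(y)=(\sum_Cy_C)^2$. So this is an anisotropic system, and $\dim M^S(\Delta)=h_S(\Delta)$.
\end{exa}

The spaces $M^T$ inherit the product rule (M2), as well as restriction maps for faces with active colors outside $T$. Let $S,T\subseteq\act\Sigma$ be disjoint, and view $\CC_{S\cup T}(\Sigma;M)$ as a double complex. Taking cohomology first in the direction of $T$ gives the following property.
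\begin{enumerate}
\item[(M3$'$)] The complex $\CC_S(\Sigma;M^T)$ has cohomology only in degree $|S|$, where it is $M^{S\cup T}(\Sigma)$.
\end{enumerate}
Applying this one color at a time, we see that
\begin{equation} \label{eqn:inj}
M^T(\Sigma)\longrightarrow\bigoplus_{\tau\text{ of type }S}M^T(\lk_\Sigma\tau)\quad\mbox{is injective.}
\end{equation}

\begin{lem} \label{lem:dual}
Let $\act\Sigma=S\sqcup T$. The formula
\[
\langle x,y\rangle:=\sum_{\sigma\cup\tau}b(x_\sigma|_\tau,\,y_\tau|_\sigma),
\]
summed over the faces $\sigma\cup\tau$ with $\sigma$ of type $S$ and $\tau$ of type $T$, defines a perfect pairing between $M^S(\Sigma)$ and $M^T(\Sigma)$.
\end{lem}

\begin{proof}
By (M4), the sum vanishes if $x$ or $y$ is a coboundary. For $S=\emptyset$, the left kernel is zero by (\ref{eqn:inj}) and the nondegeneracy of $b$, so the pairing is perfect by (M5). In general, a nonzero $x\in M^S(\Sigma)$ has a nonzero restriction in $M^{\rm top}(\lk_\Sigma\tau)$ for some $\tau$ of type $T$. By the first case, $x$ pairs nontrivially with some $y$ supported on $\tau$. So the left kernel is zero, and the same holds on the right by symmetry.
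\end{proof}

Suppose that $\act\Sigma=T\sqcup\{p\}$. Applying (M4) in the link of each face of type $T$ gives
\begin{equation} \label{eqn:residue}
\sum_{w\text{ of color }p}\langle x|_w,y|_w\rangle=0\qquad\big(x\in M(\Sigma),\ y\in M^T(\Sigma)\big).
\end{equation}

\begin{lem} \label{lem:generic}
Let $\kk$ have characteristic two, and let $Q_1,\dots,Q_n$ be additive anisotropic quadratic forms on $\kk$-vector spaces. Extend scalars to $\kk(t_1,\dots,t_n)$. If $\sum_at_aQ_a(x_a)=0$, then all $x_a$ are zero.
\end{lem}

\begin{proof}
After clearing denominators, write $x_a=\sum_mt^mx_{a,m}$ with $x_{a,m}$ defined over $\kk$. The sum equals $\sum_{a,m}t_at^{2m}Q_a(x_{a,m})$, and the monomials $t_at^{2m}$ are distinct.
\end{proof}

In particular, an anisotropic system remains one after a purely transcendental extension of $\kk$.

\subsection{The reduction along an edge}
Let $G_X$ be the graph on the active colors in which two colors are adjacent if they are joined by a path of $\Gamma$ whose inner vertices all lie in $X$.

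\begin{pro} \label{pro:reduction}
Suppose that $G_X$ is a forest. Let $ij$ be an edge of $G_X$, and let $B$ be the vertex set of the component of $G_X-ij$ containing $j$. For every anisotropic system $M$ on $X$, there is an anisotropic system $N$ on $X'=X\cup B\cup\{i\}$ such that
\begin{equation} \label{eqn:dim}
\dim N^S(\Delta)=\dim M^{S\cup B}(\Delta)-\dim M^S(\Delta)\qquad(S\subseteq I\setminus X').
\end{equation}
\end{pro}

\begin{proof}
Throughout, $u$ and $v$ denote vertices of colors $i$ and $j$, and $\act$ refers to $X$.

\smallskip
\emph{Step 1. A generic map.}
Let $B^+$ be the component of $\Gamma-i$ containing $j$. Let $B^-$ be the set of colors in $B^+\setminus\{j\}$ whose path to $i$ passes through $j$. Then $B^+\setminus X=B$ and $B^-\setminus X=B\setminus\{j\}$. Indeed, if $B^+\setminus(B^-\cup\{j\})$ contained active colors, one closest to $i$ would form a triangle of $G_X$ with $i$ and $j$.

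The set $B^-$ is a union of components of $\Gamma-j$. Hence $\Lambda_v:=(\lk_\Delta v)_{B^-}$ is an admissible residue and a join factor of $\lk_\Delta v$. Choose a basis $(e_{v,\alpha})_\alpha$ of $M(\Lambda_v)$. Let $(e^*_{v,\alpha})_\alpha$ be the dual basis of $M^{\rm top}(\Lambda_v)$ given by Lemma \ref{lem:dual}. Adjoin independent indeterminates $t_{v,\alpha}$ to $\kk$.

Let $\Sigma$ be admissible with $B^+\subseteq\tp\Sigma$. For $v\in\Sigma$ we have $\lk_\Sigma v=\Sigma^v*\Lambda_v$ for an admissible residue $\Sigma^v$. The second factor does not depend on $\Sigma$. For $x\in M(\Sigma)$, use (M2) to write
\[
x|_v=\sum_\alpha x_{v,\alpha}\otimes e_{v,\alpha},\qquad x_{v,\alpha}\in M(\Sigma^v).
\]
By (M3$'$), the space $M^B(\Sigma)$ is a quotient of $\bigoplus_vM(\Sigma^v)\otimes M^{\rm top}(\Lambda_v)$. Define $\psi:M(\Sigma)\to M^B(\Sigma)$ by letting $\psi(x)$ be the class of
\[
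\Big(\sum_\alpha t_{v,\alpha}\,x_{v,\alpha}\otimes e^*_{v,\alpha}\Big)_v .
\]
Since the same bases and indeterminates serve for all $\Sigma$, the maps $\psi$ commute with restriction to the link of any vertex with an active color outside $B$. For the same reason, $\psi$ becomes $\psi\otimes{\rm id}$ under a decomposition (M2) with $B^+\subseteq J_1$.

\smallskip
\emph{Step 2. The map $\psi$ is injective, and it is bijective if $i\notin\tp\Sigma$.}
If $\act\Sigma=B$, then no $\Sigma^v$ has active colors, and
\begin{equation} \label{eqn:form}
\langle x,\psi y\rangle=\sum_{v,\alpha}t_{v,\alpha}\,b(x_{v,\alpha},y_{v,\alpha}).
\end{equation}
This form is symmetric. It is anisotropic by (\ref{eqn:inj}) and Lemma \ref{lem:generic}. So $\psi$ is injective, and hence bijective by (M5). If $i\notin\tp\Sigma$, then $\Sigma_{B^+}$ is a join factor of $\Sigma$, and $\psi$ is bijective by the case just treated. If $i\in\tp\Sigma$, injectivity follows from (\ref{eqn:inj}) by restricting to the links of the vertices $u$.

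\smallskip
\emph{Step 3. The new spaces and condition {\rm(M3)}.}
Let $Y$ be the block of $X'$ containing $i$. It contains $B^+$. Let $\Sigma$ be admissible for $X'$, and hence for $X$. If $Y\cap\tp\Sigma=\emptyset$, put $N(\Sigma)=M(\Sigma)$ and keep the old form. There is nothing to check for these residues. From now on assume that $Y\subseteq\tp\Sigma$, and put
\[
N(\Sigma):=M^B(\Sigma)/\psi M(\Sigma).
\]
This is a quotient of the space of functions on faces of type $(U\cup B)\cap\tp\Sigma$. Step 1 gives (M1) and the isomorphisms in (M2).

Let $S\subseteq(\tp\Sigma)\setminus X'$. By Step 2, the cokernel of $\psi$ vanishes on the link of every face containing a vertex $u$. Hence there is an exact sequence of complexes
\[
0\to\CC_{S\cup\{i\}}(\Sigma;M)\xrightarrow{\ \psi\ }\CC_{S\cup\{i\}}(\Sigma;M^B)\to\CC_S(\Sigma;N)\to0.
\]
The first two complexes have cohomology only in degree $|S|+1$. This proves (M3) for $N$ and yields an exact sequence
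\begin{equation} \label{eqn:snake}
0\to N^S(\Sigma)\xrightarrow{\ \kappa\ }M^{S\cup\{i\}}(\Sigma)\to M^{S\cup\{i\}\cup B}(\Sigma)\to0,
\end{equation}
where $\kappa$ is the connecting map. Formula (\ref{eqn:dim}) follows by comparing the Euler characteristics of $\CC_S(\Delta;M)$, $\CC_S(\Delta;M^B)$ and $\CC_S(\Delta;N)$.

\smallskip
\emph{Step 4. The new forms and condition {\rm(M4)}.}
For $y\in M^B(\Sigma)$, put $\tilde y_u:=\psi^{-1}(y|_u)\in M(\lk_\Sigma u)$. When $\act\Sigma=B\cup\{i\}$, define
\[
b'(y,z):=\sum_u\langle\tilde y_u,z|_u\rangle=\sum_u\langle\tilde y_u,\psi\tilde z_u\rangle .
\]
This form is symmetric by (\ref{eqn:form}). If $y=\psi x$, then $\tilde y_u=x|_u$, and $b'(y,z)=0$ by (\ref{eqn:residue}). So $b'$ descends to $N(\Sigma)$. It respects the decompositions (M2), because $\psi$ and $b$ do.

Now let $\act\Sigma=B\cup\{i,p\}$ with $p\notin X'$, and let $w$ run over the vertices of color $p$. Since $\psi$ commutes with restriction,
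\[
\sum_wb'(y|_w,z|_w)=\sum_u\ \sum_{w\in\lk_\Sigma u}\big\langle\tilde y_u|_w,(z|_u)|_w\big\rangle .
\]
Each inner sum vanishes by (\ref{eqn:residue}) for $\lk_\Sigma u$. This proves (M4).

\smallskip
\emph{Step 5. Condition {\rm(M5)}.}
Let $S=(\tp\Sigma)\setminus X'$, so that $\act\Sigma=S\sqcup\{i\}\sqcup B$. By (\ref{eqn:snake}) and Lemma \ref{lem:dual},
\[
\dim N^S(\Sigma)=\dim M^{S\cup\{i\}}(\Sigma)-\dim M^{\rm top}(\Sigma)=\dim M^B(\Sigma)-\dim M(\Sigma)=\dim N(\Sigma).
\]
Represent a class $\eta\in N^S(\Sigma)$ by elements $y_C\in M^B(\lk_\Sigma C)$, where $C$ runs over the faces of type $S$. Then $\xi=\kappa(\eta)$ is represented by the elements $x^{C,u}=\psi^{-1}(y_C|_u)$. For fixed $v$ and $\alpha$, the components $(x^{C,u})_{v,\alpha}$ represent a class
\[
\xi_{v,\alpha}\in M^{S\cup\{i\}}(\Sigma^v)=M^{\rm top}(\Sigma^v),
\]
and $\xi|_v=\sum_\alpha\xi_{v,\alpha}\otimes e_{v,\alpha}$. By (\ref{eqn:form}),
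\[
\sum_Cb'(y_C,y_C)=\sum_{C,u}\langle x^{C,u},\psi x^{C,u}\rangle=\sum_{v,\alpha}t_{v,\alpha}\,Q(\xi_{v,\alpha}).
\]
Suppose that this sum is zero. By (M5) for $M$ and Lemma \ref{lem:generic}, every $\xi_{v,\alpha}$ is zero. Then $\xi=0$ by (\ref{eqn:inj}), and $\eta=0$ because $\kappa$ is injective.
\end{proof}

\noindent
\emph{Proof of Theorem \ref{thm:main}.}
(i) The expansion exists and is unique by Proposition \ref{pro:span}. In Proposition \ref{pro:reduction}, the graph $G_{X'}$ arises from $G_X$ by deleting $B\cup\{i\}$ and joining the remaining neighbors of $i$. When $G_X$ is subcubic, this is the forest $G'$ of Section 4.1, and (\ref{eqn:dim}) is the operator $\nabla_{ij}$. Start from the system in Example \ref{exa:initial}, and apply Proposition \ref{pro:reduction} once for each factor of $\nabla^F$. For the resulting system $N$, Corollary \ref{cor:extract} gives
\[
c_F(\Delta)=(\nabla^Fh)(\emptyset)=\dim N(\Delta).
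\]
This is a nonnegative integer. Moreover, $c_\emptyset=h_\emptyset=1$.

(ii) The boundary of the cross-polytope has $h_S=1$ for all $S$, so it gives the origin. For $F\ne\emptyset$, let $\Delta_m$ and $r\geq1$ be as in Proposition \ref{pro:extremal}, and let $\lambda\ge0$. For large $m$, form the convex combination with weight $\lambda m^{-r}$ on $\Delta_m$ and the remaining weight on the origin. It tends to $\lambda$ times the unit vector indexed by $F$. So the closed convex hull contains every nonnegative coordinate half-axis, and by (i) it equals the orthant. \qed

\section{Conclusion}

Both roles of the Euler numbers recalled in the introduction persist for spheres with a branched diagram. The extremal property needs only that the diagram be a forest. For subcubic forests it is accompanied by a nonnegative $cd$-index, which accounts for all linear inequalities. No group action, shelling or geometric realization is required.

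Three questions are left open. First, our proof of nonnegativity needs characteristic two. It covers all triangulated spheres with a subcubic forest as diagram, but Karu's theorem for posets also holds for real homology spheres, and we do not know whether Theorem \ref{thm:main} does. Second, the reduction at a vertex of degree four or more creates cycles in $G_X$, and we have not determined the cone of flag $h$-vectors for such forests. Third, Proposition \ref{pro:flip} applies to any diagram, but we do not know whether the conclusion of Theorem \ref{thm:cut} holds for every bipartite diagram.

\end{document}
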